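\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{A short proof that subsets of $\F_q^{\infty}$ of large Fourier dimension contain three-term progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fraser's theorem that a compact subset of $\F_q^\infty$ with Fourier dimension close to $1$ contains a three-term arithmetic progression. It consists of one Fourier computation and one random choice, uses only the Ellenberg--Gijswijt bound, and gives explicit exponents.
\end{abstract}

\section{Introduction}

Let $q$ be an odd prime. By a \emph{progression} we mean a triple $(x,y,z)$ with $x-2y+z=0$ and $x\neq z$. In a vector space over $\F_q$, its three terms are necessarily distinct. Using the method of Croot, Lev and Pach \cite{CLP}, Ellenberg and Gijswijt \cite{EG} proved that there is a number $\theta=\theta(q)\in(0,1)$ such that, for all $k\geq 0$,
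\begin{equation}\label{EG}
\text{every progression-free subset of $\F_q^k$ has at most $3q^{\theta k}$ elements.}
\end{equation}
Behrend's construction \cite{Behrend} rules out any such power saving in the integers.

The same difference appears for fractal sets. \L aba and Pramanik \cite{LP} found progressions in the support of a measure on $\mathbb{R}$ that obeys a ball condition and a Fourier decay condition; see \cite{CS} for recent extensions. Their ball exponent has to be close to $1$ in terms of the constants in the two conditions. This dependence is unavoidable, since Shmerkin \cite{Shmerkin} built progression-free sets of Fourier dimension $1$ from Behrend's example. Fraser \cite{Fraser} showed that the dependence disappears in the compact group $\F_q^\infty$. We prove his theorem in the following explicit form.

\begin{theorem}\label{main}
Let $q$ be an odd prime, let $2/3<\beta<1$, and put $\sigma=3\beta/2-1$. Let $\mu$ be a Borel probability measure on a compact set $E\subset\F_q^\infty$. Consider the following conditions, in which $C_1,C_2$ are arbitrary positive constants.
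\begin{enumerate}
\item For some Borel set $E'\subset E$ with $\mu(E')>0$, the restriction $\mu'=\mu|_{E'}$ satisfies $\mu'(B)\leq C_1\operatorname{rad}(B)^\alpha$ for every ball $B$.
\item $|\hat\mu(\xi)|\leq C_2|\xi|^{-\beta/2}$ for every $\xi\neq0$.
\end{enumerate}
If both conditions hold and
\begin{equation}\label{range}
0<1-\alpha<(1-\theta)\sigma,
\end{equation}
then $E$ contains a progression. Condition 2 implies condition 1 for every $\alpha<\beta$, with suitable $E'$ and $C_1$. If $\beta>(4-2\theta)/(5-3\theta)$, then condition 2 alone implies that $E$ contains a progression.
\end{theorem}

The range \eqref{range} is nonempty and depends only on $\beta$ and $q$, and the last threshold is less than $1$.

Like the proof in \cite{Fraser}, ours rests on \eqref{EG}, on random planes, and on the summability of $|\hat\mu|^3$. That proof extracts a level set of a discretization of $\mu$ and finds many progressions in it by a Varnavides-type theorem, proved by counting rich planes and enumerating subspaces. It then follows these progressions to finer scales by splitting points and frequencies into coarse and fine parts and separating a main term from an error term.

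Two observations make these steps unnecessary. First, the ball condition says that the normalized masses of balls lie in $[0,1]$. We use them as probabilities for selecting a random subset of a plane, and apply \eqref{EG} after deleting its progressions (Lemma \ref{weighted}). Second, if $E$ has no progressions, then the distribution of $x-2y+z$ over separated triples vanishes near $0$. One formula for the Fourier transform of this distribution bounds the number of deletions (Lemma \ref{few}). Apart from \eqref{EG} and standard facts about characters, everything is proved below.

\section{Fourier Analysis on $\F_q^\infty$}

\subsection{The group and its characters}
We follow the notation of \cite{Fraser}. The group $\F_q^\infty$ consists of all sequences $x=(x_0,x_1,\ldots)$ in $\F_q$, with the product topology. Let $\pi_d(x)=(x_0,\ldots,x_{d-1})$ and $B_d=\ker\pi_d$. The sets $B_d$ are compact open subgroups and form a neighbourhood basis at $0$. The balls of radius $q^{-d}$ are the cosets of $B_d$, for $d\geq0$. For a finite measure $\mu$ and $a\in\F_q^d$, write $\mu_d(a)=\mu(\pi_d^{-1}(a))$.

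The characters are indexed by finitely supported sequences $\xi=(\xi_1,\xi_2,\ldots)$ in $\F_q$. We set
\[
e_q(\xi\cdot x)=\exp\Bigl(\frac{2\pi i}{q}\sum_{j\geq1}\xi_jx_{j-1}\Bigr),
\qquad
\hat\mu(\xi)=\int e_q(\xi\cdot x)\,d\mu(x).
\]
Put $|0|=0$, and $|\xi|=q^j$ if $\xi_j$ is the last nonzero entry of $\xi$. Then $|{-2\xi}|=|\xi|$, and $|\xi\pm\eta|=|\xi|$ whenever $|\eta|<|\xi|$. The $q^d$ frequencies with $|\xi|\leq q^d$ give the characters of $\F_q^d$, so by orthogonality
\begin{equation}\label{orth}
1_{B_d}(x)=q^{-d}\sum_{|\xi|\leq q^d}e_q(\xi\cdot x).
\end{equation}
Constants implied by $\lesssim$ may depend on $q,\alpha,\beta,C_1,C_2$ and $\mu(E')$, but never on the integers $d,k,n$.

\subsection{Fourier dimension and the ball condition}
The Fourier dimension of $E$ is the supremum of the exponents $\beta$ for which some probability measure on $E$ satisfies condition 2. The next lemma is the usual energy argument (compare \cite{Mattila}), which in this group needs only \eqref{orth}.

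\begin{lemma}\label{ball}
Condition 2 implies condition 1 for every $\alpha<\beta$.
\end{lemma}

\begin{proof}
By \eqref{orth}, and since $\beta<1$,
\[
\int\mu(x+B_d)\,d\mu(x)=q^{-d}\sum_{|\xi|\leq q^d}|\hat\mu(\xi)|^2
\lesssim q^{-d}\sum_{j=0}^d q^{(1-\beta)j}\lesssim q^{-\beta d}.
\]
Hence $W(x)=\sum_{d\geq0}q^{\alpha d}\mu(x+B_d)$ is $\mu$-integrable, and the set $E'=\{x\in E:W(x)\leq C_1\}$ has positive measure when $C_1$ is large. A ball of radius $q^{-d}$ that meets $E'$ equals $x+B_d$ for some $x\in E'$, so its measure is at most $C_1q^{-\alpha d}$.
\end{proof}

\section{A weighted Ellenberg--Gijswijt bound in $\F_q^d$}

For a function $p$ on $\F_q^d$, let
\[
T(p)=\sum_{(a,b,c)}p(a)p(b)p(c),
\]
where the sum runs over all progressions in $\F_q^d$.

The following inequality takes the place of the Varnavides-type theorems of \cite{Fraser,PRN}. The devices in its proof are standard. Averaging over smaller copies of the ambient space goes back to Varnavides \cite{Varnavides}, and random subspaces are used in this way in \cite[Exercise 10.1.9]{TV} and \cite{FL,Fraser}. We combine this with random rounding of weights, as in \cite{FP}, and with the deletion method \cite[Chapter 3]{AS}.

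\begin{lemma}\label{weighted}
Let $d\geq1$ and $0\leq k\leq d$ be integers. For every $p:\F_q^d\to[0,1]$,
\[
q^{-d}\sum_a p(a)\leq 3q^{-(1-\theta)k}+q^{k-2d}\,T(p).
\]
\end{lemma}

\begin{proof}
Choose a $k$-dimensional affine subspace $V\subset\F_q^d$ uniformly at random. Form $A\subset V$ by keeping each $a\in V$ independently with probability $p(a)$, and let $N$ be the number of progressions in $A$. Deleting one point from each of them leaves a progression-free subset of $V$, so \eqref{EG} gives
\[
|A|\leq 3q^{\theta k}+N.
\]
The affine group is transitive on points and on ordered pairs of distinct points. Therefore $V$ contains a given point with probability $q^{k-d}$, and two given distinct points with probability $\frac{q^k(q^k-1)}{q^d(q^d-1)}\leq q^{2k-2d}$. It follows that
\[
\E|A|=q^{k-d}\sum_a p(a),\qquad \E N\leq q^{2k-2d}\,T(p).
\]
Take expectations in the bound for $|A|$ and divide by $q^k$.
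\end{proof}

\section{Progressions in Subsets of $\F_q^\infty$}

\subsection{Progression-free sets have few approximate progressions}
The use of separated triples and of the identity $|\xi\pm\eta|=|\xi|$ in the next proof comes from \cite[Section 4]{Fraser}. Working with a single pushforward measure reduces the estimates of that section to one sum.

\begin{lemma}\label{few}
If $E$ contains no progression and $\mu$ satisfies condition 2, then $T(\mu_d)\lesssim q^{-(1+\sigma)d}$ for all $d\geq1$.
\end{lemma}

\begin{proof}
Fix $d$. Restrict $\mu\times\mu\times\mu$ to the compact set
\[
X=\{(x,y,z)\in E^3:x-z\notin B_d\},
\]
and let $\nu$ be its pushforward under $(x,y,z)\mapsto x-2y+z$. By definition, $\nu(B_d)=T(\mu_d)$. The image of $X$ is compact, and it omits $0$ because $E$ has no progression. So $\nu(B_n)=0$ for some $n>d$. Integrating \eqref{orth} against $\nu$ at the scales $d$ and $n$ gives
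\begin{equation}\label{tail}
q^d\,T(\mu_d)=q^d\nu(B_d)-q^n\nu(B_n)=-\sum_{q^d<|\xi|\leq q^n}\hat\nu(\xi).
\end{equation}
On $E^3$, the indicator of $X$ is $1-1_{B_d}(x-z)$. Expanding it by \eqref{orth}, we obtain
\[
\hat\nu(\xi)=\hat\mu(-2\xi)\Bigl(\hat\mu(\xi)^2-q^{-d}\sum_{|\eta|\leq q^d}\hat\mu(\xi+\eta)\hat\mu(\xi-\eta)\Bigr).
\]
When $|\xi|>q^d$, every argument of $\hat\mu$ here has absolute value $|\xi|$, so $|\hat\nu(\xi)|\leq2C_2^3|\xi|^{-(1+\sigma)}$. At most $q^j$ frequencies have $|\xi|=q^j$, and $\sigma>0$. Thus \eqref{tail} is at most $2C_2^3\sum_{j>d}q^{-\sigma j}\lesssim q^{-\sigma d}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Assume conditions 1 and 2 and \eqref{range}, and suppose that $E$ contains no progression. By condition 1, the function $p=C_1^{-1}q^{\alpha d}\mu'_d$ takes values in $[0,1]$. Since $\mu'_d\leq\mu_d$, Lemma \ref{few} applies to bound $T(p)$, and we have
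\[
\sum_a p(a)=C_1^{-1}\mu(E')\,q^{\alpha d},\qquad T(p)\lesssim q^{(3\alpha-1-\sigma)d}.
\]
Lemma \ref{weighted} now gives, for $0\leq k\leq d$,
\begin{equation}\label{final}
q^{-(1-\alpha)d}\lesssim q^{-(1-\theta)k}+q^{k-\sigma d}\,q^{-3(1-\alpha)d}.
\end{equation}
Take $k=\lfloor\sigma d\rfloor$, which is allowed because $0<\sigma<1/2$. Then
\[
q^{-(1-\alpha)d}\lesssim q^{-(1-\theta)\sigma d}+q^{-3(1-\alpha)d}.
\]
By \eqref{range}, both terms on the right decay faster than the left side as $d\to\infty$. This contradiction proves the first assertion.

The second assertion is Lemma \ref{ball}. For the third, the inequality $\beta>(4-2\theta)/(5-3\theta)$ is equivalent to $1-\beta<(1-\theta)\sigma$. Hence some $\alpha<\beta$ satisfies \eqref{range}, and Lemma \ref{ball} supplies condition 1 for that $\alpha$. \qed

\section{Concluding Remarks}

We chose $k=\lfloor\sigma d\rfloor$ for convenience, and a larger $k$ gives a better threshold. With $k=\lfloor\kappa d\rfloor$ and $0<\kappa\leq1$, inequality \eqref{final} fails for large $d$ whenever
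\[
\frac{1-\alpha}{1-\theta}<\kappa<\sigma+2(1-\alpha).
\]
As $\alpha$ increases to $\beta$, the two endpoints tend to $(1-\beta)/(1-\theta)$ and $1-\beta/2$. The first limit is smaller than the second exactly when $\beta>2\theta/(1+\theta)$. Together with Lemma \ref{ball}, this shows that a compact progression-free subset of $\F_q^\infty$ has Fourier dimension at most
\[
\max\Bigl\{\frac23,\ \frac{2\theta}{1+\theta}\Bigr\}.
\]
For $q=3$ one may take $\theta=0.923$ by \cite{EG}, so Fourier dimension $0.96$ already forces a progression. We do not know whether this bound is sharp.

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.
\bibitem{CS} M. Carnovale and S. Senger, On the number of 3APs in fractal sets, arXiv:2602.03029.
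\bibitem{CLP} E. Croot, V. F. Lev and P. P. Pach, Progression-free sets in $\mathbb{Z}_4^n$ are exponentially small, \emph{Ann. of Math.} 185 (2017), 331--337.
\bibitem{EG} J. S. Ellenberg and D. Gijswijt, On large subsets of $\F_q^n$ with no three-term arithmetic progression, \emph{Ann. of Math.} 185 (2017), 339--343.
\bibitem{FL} J. Fox and L. M. Lov\'asz, A tight bound for Green's arithmetic triangle removal lemma in vector spaces, arXiv:1606.01230.
\bibitem{FP} J. Fox and H. T. Pham, Popular progression differences in vector spaces II, arXiv:1708.08486.
\bibitem{Fraser} R. Fraser, Three-term arithmetic progressions in subsets of $\F_q^\infty$ of large Fourier dimension, \emph{Ann. Fenn. Math.} 46 (2021). Our comparisons and section numbers refer to arXiv:2002.06091.
\bibitem{LP} I. \L aba and M. Pramanik, Arithmetic progressions in sets of fractional dimension, \emph{Geom. Funct. Anal.} 19 (2009), 429--456.
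\bibitem{Mattila} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.
\bibitem{PRN} C. Pohoata and O. Roche-Newton, Four-term progression free sets with three-term progressions in all large subsets, arXiv:1905.08457.
\bibitem{Shmerkin} P. Shmerkin, Salem sets with no arithmetic progressions, \emph{Int. Math. Res. Not.} 2017, no.~7, 1929--1941.
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\bibitem{Varnavides} P. Varnavides, On certain sets of positive density, \emph{J. London Math. Soc.} 34 (1959), 358--360.
\end{thebibliography}
\end{document}
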